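# Doze: Medium Access with Optimal Energy despite Adaptive and Reactive Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wireless device spends energy whenever it sends or listens. This article determines how many such channel accesses are needed to keep a shared channel at constant throughput when an adversary injects $N$ packets and jams $J$ time steps. The answer is $\Theta(\log^2(N+J))$ per packet. Previously, only a larger polylogarithmic upper bound was known. Our protocol, Doze, uses no control messages, no global clock and no estimate of $N$ or $J$. Against a reactive jammer it keeps constant throughput with $O(N\log^2(N+J)+J)$ accesses in total. Against a non-reactive jammer it sustains any arrival rate below $1/e$ per non-jammed step. The matching lower bound holds for every randomized protocol, even if the jammer is oblivious and the packets have a global clock and control messages.

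## 1 Introduction

Protocols that share a channel efficiently under jamming usually watch it all the time. They raise their sending probabilities when the medium is idle and lower them when it is in use. For a battery-powered device this is expensive, since a packet may wait a long time and its radio stays on throughout.

Bender, Fineman, Gilbert, Kuszmaul and Young [3] asked how often a packet must access the channel to achieve constant throughput. They showed that polylogarithmically many accesses suffice, even under jamming, but left the order of growth undetermined. This article determines it.

Our starting point is the rule behind the AntiJam protocol of Richa, Scheideler, Schmid and Zhang [11]. A jammer can imitate a collision, but it cannot imitate an idle step or a successful transmission. The ratio between the probabilities of these two events measures the contention. One should therefore balance them by small multiplicative updates and give noise almost no weight. We show that this rule still works when every packet sees only a sparse private sample of the steps.

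### 1.1 Related Work

The balancing rule goes back to Awerbuch, Richa and Scheideler [1]. AntiJam [11] extends it to reactive jammers by attaching the sender's state to each message. Both protocols serve a fixed set of backlogged nodes that sense the channel whenever they do not send. Neither considers packet arrivals or the cost of listening. We take over the rule but attach no state to messages.

Multiplicative control of ALOHA dates back to Hajek and van Loon [10]. Under adversarial arrivals and jamming, Re-Backoff [4] achieves constant throughput with polylogarithmically many transmissions per packet. Chang, Jin and Pettie [8] approach throughput $1/e$ with a constant expected number of transmissions. Both protocols listen continually. Without jamming, and with control messages, $O(\log\log^* N)$ expected accesses suffice [6]. For recent work on protocols that never listen, see [7].

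The closest work is Low-Sensing Backoff [2, 3], whose model we use. It achieves constant throughput with $\mathrm{polylog}(N+J)$ accesses per packet. At window size $w$, a packet listens $\Theta(\log^3 w)$ times per transmission. Against a reactive jammer, the bound on the average number of accesses is $(1+J/N)\,\mathrm{polylog}(N+J)$. The queueing guarantees require a sufficiently small arrival rate. We improve each of these results. The use of one potential for high contention and another for low contention follows [8] and [3].

Our lower bound jams a prefix of the execution and then a sparse random set. This pattern has been used for channels *without* collision detection [5, 9]. We apply it to listening, on a channel with collision detection.

### 1.2 Model

Time consists of synchronized steps. Packets are anonymous and have private coins. Each step proceeds as follows.

1. The adversary, who knows the whole history, injects finitely many packets and may jam the step. We call this an *early* jam.
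2. Each packet decides whether to send.
3. A *reactive* adversary sees the senders and may still jam the step. We call this a *late* jam.
4. Each packet that does not send either listens or sleeps.

A step is *idle* if nobody sends and it is not jammed. It is a *success* if exactly one packet sends and it is not jammed; that packet then leaves. Otherwise the step is *noisy*. A listener learns which of the three cases occurred. An *access* is a step in which the packet sends or listens.

A step is *active* if some packet is present. Let $N_t$ and $J_t$ count the arrivals and the jammed active steps up to the $t$-th active step. As in [3], constant throughput means $N_t+J_t=\Omega(t)$. The *age* of a packet is the number of steps in which it has been present, including the current one.

An adversary is *$(S,\varepsilon)$-bounded* if every window of $w\ge S$ steps satisfies
$$e\cdot(\text{arrivals})+(\text{jammed steps})\le(1-\varepsilon)w .$$

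### 1.3 Our Contributions

**Theorem 1.1.** *Against a non-reactive adversary, Doze achieves constant throughput with $O(\log^2(N+J))$ accesses per packet, with high probability in $N+J$. Every protocol with constant throughput can be forced to make $\Omega(\log^2 J)$ accesses per packet, for any $N$.*

The bounds match in terms of $N+J$, and more precisely whenever $J\ge N^{\Omega(1)}$. In the same range, the optimal total number of accesses against a reactive adversary is $\Theta(N\log^2(N+J)+J)$.

Under a non-reactive $(S,\varepsilon)$-bounded adversary, a packet leaves after $O(S)$ steps and $O(\log^2 S)$ accesses, with high probability in $S$. Thus the rate $1/e$, which [8] obtains by listening in every step, is attainable with optimal energy.

### 1.4 Article Organization

Section 2 describes the protocol and Section 3 analyzes it. Section 4 proves the lower bound, and Section 5 concludes.

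## 2 The Doze MAC Protocol

Each packet $u$ keeps a number $x_u\in(0,1]$ and sends with probability $x_u/(1+x_u)$. Let $\Lambda=\sum_u x_u$. Let $q_0$ and $q_1$ be the probabilities that no packet and exactly one packet sends. The following is an exact form of the relation used in [1, 11].

**Claim 2.1.** *$q_1=\Lambda q_0$ and $e^{-\Lambda}\le q_0\le 2^{-\Lambda}$.*

*Proof.* We have $q_0=\prod_u(1+x_u)^{-1}$, and $u$ is the only sender with probability $x_uq_0$. Also $2^x\le 1+x\le e^x$ on $[0,1]$. ∎

Balancing idle steps against successes therefore steers $\Lambda$ to $1$. A packet cannot afford to observe every step, so it works in epochs of doubling length and samples $O(i)$ steps of epoch $i$. It listens more often only when it also sends more often, which is needed against a reactive jammer.

Fix $\varepsilon\in(0,1]$ and an integer $k\ge2$, which controls the error probability. Set
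$$\delta=\frac{\varepsilon}{20},\quad \Lambda_0=\frac{16}{\delta},\quad \alpha=e^{\Lambda_0},\quad \kappa=\frac{\delta}{\alpha},\quad \gamma=\frac{\kappa}{25},\quad b=3k+6 .$$
Let $r_i=b\gamma^{-2}\,i\,2^{-i}$. Choose $i_0$ such that $r_i\le1$ for all $i\ge i_0$ and $W:=2^{i_0}\ge 2\alpha/(\gamma\delta)$.

> From its arrival on, a packet runs epochs $i=i_0,i_0+1,\dots$. Epoch $i$ lasts $2^i$ steps and begins with $x:=4^{-i}$. In each step of epoch $i$:
>
> 1. The packet sends with probability $x/(1+x)$.
> 2. If it does not send, it listens with probability $R(x)=\max\{r_i,x\}$.
> 3. If it listens, let $\sigma=1$ for an idle step, $\sigma=-1$ for a success, and $\sigma=-\kappa$ for noise. It sets $x:=e^{\gamma\sigma}x$, unless this would exceed $1$.

## 3 Analysis

We prove the following precise form of the upper bounds. Hidden constants depend only on $\varepsilon$ and $k$. Let $L_u$ be the number of late jams in steps where $u$ is the only sender. Then $\sum_uL_u\le J$, and $L_u=0$ against a non-reactive adversary.

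**Theorem 3.1.** *There is a constant $C$ such that the following holds against every adversary, reactive or not.*

*(a) For every $t$, with probability $1-O(t^{-k})$, either there is no $t$-th active step or $N_t+J_t\ge t/C$.*

*(b) Suppose at most $N$ packets are injected and at most $J$ steps are jammed, where $N+J\ge2$. With probability $1-O((N+J)^{-k})$, all packets leave within $C(N+J)$ active steps, and each packet $u$ makes $O(\log^2(N+J)+L_u)$ accesses.*

**Theorem 3.2.** *There is a constant $C$ such that the following holds against every non-reactive $(S,\varepsilon)$-bounded adversary. For every step $t$ and every $a\ge CS$, the probability that a packet of age at least $a$ is present in step $t$ is $O(a^{-k})$. Hence a packet injected in any given step leaves after $O(S)$ steps and $O(\log^2 S)$ accesses, with probability $1-O(S^{-k})$.*

We use three standard inequalities.

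**Lemma 3.3.** *Let $\lambda>0$.*

*(i) A nonnegative supermartingale that starts at $1$ ever reaches $e^\lambda$ with probability at most $e^{-\lambda}$.*

*(ii) Let $Z_t$ be adapted indicators with conditional means $\mu_t$. Each of the following holds for all $n$ simultaneously, with probability at least $1-e^{-\lambda}$:*
$$\sum_{t\le n}Z_t\le2\sum_{t\le n}\mu_t+\lambda,\qquad \sum_{t\le n}\mu_t\le2\sum_{t\le n}Z_t+2\lambda .$$

*(iii) Let $Z_t$ be adapted variables with conditional means $\mu_t$, and suppose $\mathbb E[e^{|Z_t|/A}\mid\text{past}]\le A'$ for constants $A,A'$. For each constant $\delta>0$, $\sum_{t\le n}Z_t\ge\sum_{t\le n}\mu_t-\delta n$ with probability $1-e^{-\Omega(n)}$.*

Part (i) is Ville's inequality. Part (ii) follows from (i), since $\mathbb E[e^{\theta Z_t}\mid\text{past}]\le e^{(e^\theta-1)\mu_t}$ for $\theta=\pm1$. Part (iii) follows from (i), since $\mathbb E[e^{-\theta Z_t}\mid\text{past}]\le e^{-\theta\mu_t+O(\theta^2)}$ for small $\theta>0$.

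Let $\sigma_t\in\{1,-1,-\kappa\}$ be the feedback value of step $t$. A packet is *saturated* if $x>e^{-\gamma}$. Let $z_t=1$ if step $t$ is idle and some packet is saturated, and $z_t=0$ otherwise. We call $\bar\sigma_t=\sigma_t-z_t$ the *net feedback*. A packet is *responsive* in step $t$ unless it sends, or it is saturated and the step is idle.

The proof has three parts. We first bound the energy of a packet in terms of its age. We then show that the net feedback cannot stay positive while a packet waits. Finally, we show that an interval without much positive net feedback has successes in about a $1/e$ fraction of its non-jammed steps.

For a packet in epoch $i$, write $r=r_i$ and define two nonnegative potentials:
$$h(x)=\frac1\gamma\int_0^x\frac{dy}{R(y)},\qquad \psi(x)=\frac r\gamma\int_x^1\frac{dy}{y\,R(y)} .$$
The factor $1/R$ cancels the listening probability. As a result, the drifts do not depend on which steps the packet happens to sample. Below, $\Delta h$ and $\Delta\psi$ denote the changes caused by rule 3 in one step.

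**Fact 3.4.** *Condition on the past, the senders of step $t$ and the jamming decision. The updates of different packets are then independent. For a responsive packet,*
$$\mathbb E\,e^{\gamma\Delta h}\le1+\gamma x(\sigma_t+6\gamma|\sigma_t|),\qquad \mathbb E\,e^{\gamma\Delta\psi}\le e^{-\gamma r(\sigma_t-6\gamma)} .$$
*For any other packet, $\Delta h=\Delta\psi=0$ and $\bar\sigma_t\le0$.*

*Proof.* Only the listening coins remain random. A responsive packet updates with probability $R=R(x)$. Over one update, both $y/R(y)$ and $1/R(y)$ change by a factor of at most $e^\gamma$. An update therefore gives
$$\Delta h=\rho\,\sigma_t\,x/R,\qquad \Delta\psi=-\rho'\sigma_t\,r/R,$$
with $|\rho-1|,|\rho'-1|\le2\gamma$. Both bounds follow from $x/R\le1$, $r/R\le1$ and $e^y\le1+y+y^2$ for $|y|\le1$. If the packet sends, then $\sigma_t<0$. If it is saturated in an idle step, then $\bar\sigma_t=0$. ∎

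**Fact 3.5.** *We have $x\le h(x)\le(1+\ln(1/r))/\gamma$. The values of $h$ at the beginnings of all epochs of one packet sum to at most $\delta/\alpha$.*

*Proof.* The first statement follows from $R\le1$ and integration. Epoch $i$ begins with $h=4^{-i}/(\gamma r_i)\le2^{-i}/\gamma$. These values sum to at most $2/(\gamma W)\le\delta/\alpha$. ∎

The first lemma uses the relation of Claim 2.1 for a single packet. Whenever the packet could have heard an idle step, it could also have succeeded. Its chances of leaving thus pay for all increases of $x$.

**Lemma 3.6.** *Fix a packet $u$ and $\lambda\ge1$. With probability at least $1-3e^{-\lambda}$, it sends $O(\lambda+L_u)$ times, and by every age $a$ it has made $O(\log^2(a+1)+\lambda+L_u)$ accesses.*

*Proof.* Call a step *open* if no other packet sends and there is no early jam. Let $s=x/(1+x)$, so that $(1-s)x=s$. Put
$$X=\Delta h+\tfrac\kappa4\,\mathbf 1[u\text{ sends}]-5\cdot\mathbf 1[u\text{ sends in an open step}] .$$
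Condition on the past, the early jam and the sending decisions of the other packets.

If the step is not open and $u$ does not send, then $\sigma_t+6\gamma|\sigma_t|\le-\kappa/2$. So in a step that is not open, Fact 3.4 gives
$$\mathbb E\,e^{\gamma X}\le s\,e^{\gamma\kappa/4}+(1-s)(1-\gamma\kappa x/2)=1+s\,(e^{\gamma\kappa/4}-1-\gamma\kappa/2)\le1 .$$
In an open step,
$$\mathbb E\,e^{\gamma X}\le s\,e^{-4\gamma}+(1-s)(1+2\gamma x)=1+s\,(e^{-4\gamma}-1+2\gamma)\le1 .$$
By Lemma 3.3(i), with probability at least $1-e^{-\lambda}$ all partial sums of $X$ are at most $\lambda/\gamma$.

Since $h\ge0$, Fact 3.5 shows that all partial sums of $\Delta h$ are at least $-1$. A transmission in an open step either succeeds or is jammed late, so there are at most $1+L_u$ of them. Hence $u$ sends at most $\frac4\kappa(6+5L_u+\lambda/\gamma)$ times.

The probability of listening in a step is $(1-s)R(x)\le r+s$. Up to age $a$, the values $r$ sum to $O(\log^2(a+1))$. Lemma 3.3(ii) bounds the sum of the values $s$ by twice the number of transmissions plus $2\lambda$. It also bounds the number of listening steps by $2\sum(r+s)+\lambda$. ∎

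In particular, against a non-reactive adversary a packet sends $O(1)$ times in expectation.

A *stretch* is an interval that begins with the arrival of some packet and ends in a step in which that packet is still present. The next lemma bounds the net feedback over stretches.

**Lemma 3.7.** *Fix an interval $I$ of $n$ steps. The following holds with probability $1-O(n^{-k-1})$. If at most $n$ packets arrive in $I$, and $I$ can be partitioned into $m$ stretches, then*
$$\sum_{t\in I}\bar\sigma_t\le17\gamma n+8\gamma Wm .$$

*Proof.* Number the packets that arrive in $I$ in order of arrival, and consider the first $n$. Call epoch $i$ of a packet *bad* if $\sum\bar\sigma_t>8\gamma2^i$ over some initial part of the epoch during which the packet is present.

**Claim 3.8.** *For every $i$ and every $U\subseteq\{1,\dots,n\}$, the probability that epoch $i$ is bad for all packets in $U$ is at most $2^{-bi|U|}$.*

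*Proof.* For $u\in U$, let $M_u=1$ until its epoch $i$ begins. During that epoch, let
$$M_u=\exp\Big(\gamma\big(\psi(x_u)-\psi(4^{-i})\big)+\gamma r_i\sum_t(\bar\sigma_t-6\gamma)\Big),$$
where the sum runs over the steps of the epoch so far. Freeze $M_u$ when the epoch becomes bad, the epoch ends, or $u$ leaves.

Condition as in Fact 3.4. The one-step ratios of the $M_u$ are independent and have mean at most $1$, because $\bar\sigma_t\le\sigma_t$. Hence $\prod_{u\in U}M_u$ is a supermartingale.

We have $\gamma\psi(4^{-i})\le\ln4^i\le2i$ and $\psi\ge0$. A bad epoch therefore gives
$$M_u\ge\exp(2\gamma^2r_i2^i-2i)=e^{(2b-2)i}\ge2^{bi} .$$
Lemma 3.3(i) proves the claim. ∎

The probability that some epoch with $2^i>n^{1/3}$ is bad is $O(n^{1-b/3})=O(n^{-k-1})$.

For each smaller $i\ge i_0$, put $d_i=\lceil\gamma n4^{-i}\rceil\ge\gamma n^{1/3}$. By Claim 3.8, the probability that at least $d_i$ packets have a bad epoch $i$ is at most
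$$\binom n{d_i}2^{-bid_i}\le\big(e\,2^{-(b-2)i}/\gamma\big)^{d_i}\le2^{-d_i}.$$
So with probability $1-O(n^{-k-1})$, all bad epochs together have length at most $\sum_i\gamma n4^{-i}2^i\le\gamma n$.

A stretch of length $\ell$ consists of complete epochs of its packet, followed by an initial part of one more. The full lengths of these epochs sum to at most $2\ell+W$. Those that are not bad thus contribute at most $8\gamma(2\ell+W)$. Different stretches of a partition belong to different packets, and $\bar\sigma_t\le1$. Hence the bad epochs contribute at most $\gamma n$ over the whole partition. Summing over the stretches proves the lemma. ∎

We now turn the balance of feedback into throughput. For an interval $I$, let $\mathrm{Suc}$, $\mathrm{Arr}$, $\mathrm{Jam}$ and $\mathrm{Late}$ count its successes, arrivals, jammed steps and late jams. Let $n_0$ be the number of packets that remain from before $I$. Let $H_0$ be the sum of their potentials $h$ at the start of $I$.

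**Lemma 3.9.** *Fix an interval $I$ of $n$ steps, and let $C_0=3+\alpha\Lambda_0$. With probability $1-e^{-\Omega(n)}$,*
$$\mathrm{Suc}+\alpha\sum_{t\in I}\bar\sigma_t\ \ge\ \Big(\frac1e-4\delta\Big)n-\frac{\mathrm{Jam}}e-C_0\,\mathrm{Late}-\delta(n_0+\mathrm{Arr})-\alpha H_0 .$$

*Proof.* Let $D_t$ be the sum of $\Delta h$ over all packets in step $t$, and put
$$g_t=(\sigma_t+6\gamma|\sigma_t|)\sum_{u\text{ responsive}}x_u .$$
By Fact 3.4, $\exp(\gamma\sum_t(D_t-g_t))$ is a supermartingale. Hence $\sum_Ig_t\ge\sum_ID_t-\delta n/\alpha$ with probability $1-e^{-\Omega(n)}$.

Let $Q_t$ be the potential $h$ of the packet that leaves in step $t$, or $0$ if none does. The total potential stays nonnegative. Apart from the $D_t$, it increases only when an epoch begins. Fact 3.5 therefore yields
$$\alpha\sum_{t\in I}(g_t-Q_t)\ge-\alpha H_0-\delta(n_0+\mathrm{Arr})-\delta n. \tag{1}$$

It remains to bound the sum of
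$$Y_t=\mathbf 1[\text{success}]+\alpha\bar\sigma_t-\alpha(g_t-Q_t).$$
Let $\Lambda'$ be the sum of $x_u$ over the packets that do not send. There are three cases.

- In an idle step, $g_t\le(1+6\gamma)(\Lambda-e^{-\gamma}z_t)\le(1+6\gamma)\Lambda-z_t$. Hence $Y_t\ge\alpha(1-(1+6\gamma)\Lambda)$.
- If $v$ succeeds, then $g_t=-(1-6\gamma)(\Lambda-x_v)$ and $Q_t\ge x_v$. Hence $Y_t\ge1+\alpha((1-6\gamma)\Lambda-1)$.
- In a noisy step, $\alpha\kappa=\delta$ gives $Y_t\ge-\delta+\delta\Lambda'/2$.

Define $Y_t'=-\delta$ if the step is jammed early. Otherwise, define it from the senders alone:
$$Y_t'=\begin{cases}\alpha(1-(1+6\gamma)\Lambda)&\text{no sender},\\[2pt] 1+\alpha\big((1-6\gamma)\min\{\Lambda,\Lambda_0\}-1\big)&\text{one sender},\\[2pt] -\delta+2\cdot\mathbf 1[\Lambda'\ge\Lambda_0/4]&\text{two or more senders}.\end{cases}$$
Then $Y_t\ge Y_t'$ unless the step is jammed late. In that case $Y_t\ge-\delta\ge Y_t'-C_0$.

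**Claim 3.10.** *Given the past and the adversary's first move in step $t$, if there is no early jam then $\mathbb E\,Y_t'\ge1/e-2\delta$.*

*Proof.* Suppose first that $\Lambda\le\Lambda_0$. Since $q_1=\Lambda q_0$,
$$\mathbb E\,Y_t'\ge q_0\big(\Lambda+\alpha(\Lambda-1)^2\big)-6\alpha\gamma\,q_0(\Lambda+\Lambda^2)-\delta .$$
Taylor's theorem and $\alpha=e^{\Lambda_0}$ give $\Lambda+\alpha(\Lambda-1)^2\ge e^{\Lambda-1}$. As $q_0\ge e^{-\Lambda}$, the first term is at least $1/e$. As $2^{-\Lambda}(\Lambda+\Lambda^2)\le2$, the subtracted middle term is at most $12\alpha\gamma\le\delta$.

Now suppose that $\Lambda>\Lambda_0$. The outcomes with at most one sender together contribute at least
$$\alpha q_0\Lambda\big((1-6\gamma)\Lambda_0-2-6\gamma\big)\ge0 .$$
Their probability is at most $(1+\Lambda)2^{-\Lambda}\le1/12$. Also $\mathbb E\Lambda'\ge\Lambda/2$ and $\Lambda'\le\Lambda$, so $\Lambda'\ge\Lambda/4$ with probability at least $1/3$. With probability at least $1/4$, therefore, there are two or more senders and $\Lambda'\ge\Lambda_0/4$. Thus $\mathbb E\,Y_t'\ge1/2-\delta$. ∎

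We have $|Y_t'|\le C_0+2\alpha\Lambda\cdot\mathbf 1[\text{no sender}]$ and $q_0\le2^{-\Lambda}$. So the conditional mean of $e^{|Y_t'|/(4\alpha)}$ is bounded by a constant. By Claim 3.10 and Lemma 3.3(iii), with probability $1-e^{-\Omega(n)}$,
$$\sum_{t\in I}Y_t\ge\Big(\frac1e-3\delta\Big)n-\frac{\mathrm{Jam}}e-C_0\,\mathrm{Late}.$$
Adding (1) proves the lemma. ∎

*Proof of Theorem 3.1.* Delete the inactive steps, which does not affect any packet. If activity ends, pad the execution with empty steps. Apply Lemmas 3.7 and 3.9 to $I=[1,t]$, and suppose that all its steps are active. We may assume $N_t\le t$, since otherwise (a) holds.

Partition $I$ from right to left: take a packet present in the last uncovered step, and cover the steps back to its arrival. This gives at most $N_t$ stretches. Since $\alpha\gamma=\delta/25$, Lemma 3.7 yields $\alpha\sum_I\bar\sigma\le\delta t+O(N_t)$. Since $\mathrm{Suc}\le N_t$ and $n_0=H_0=0$, Lemma 3.9 yields
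$$(1/e-5\delta)\,t=O(N_t+J_t).$$
As $5\delta\le1/4$, this proves (a).

For (b), apply (a) with $t=\lfloor C(N+J)\rfloor+1$. This bounds the number of active steps, and hence every age, by $C(N+J)$. Then apply Lemma 3.6 to each packet with $\lambda=(k+1)\ln(N+J)$. ∎

*Proof of Theorem 3.2.* We may assume $S\ge W$. With probability $1-O(a^{-k})$, Lemmas 3.7 and 3.9 hold for all intervals of length at least $a$ that end at $t$. Assume this, and suppose that a packet of age at least $a$ is present in step $t$.

Start with the stretch of that packet up to $t$. While the step just before the covered interval contains a packet of age at least $W$, prepend the stretch of that packet up to that step. We obtain an interval $I$ of length $n\ge a$, partitioned into at most $n/W$ stretches. Boundedness gives $\mathrm{Arr}\le n/e$, so Lemma 3.7 yields
$$\alpha\sum_I\bar\sigma\le25\alpha\gamma n=\delta n .$$

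The packets remaining from before $I$ arrived within the preceding $W$ steps and are still in their first epoch. Hence $n_0\le S$, and $H_0=O(S)$ by Fact 3.5. Insert $\mathrm{Suc}\le n_0+\mathrm{Arr}$ and $\mathrm{Late}=0$ into Lemma 3.9 and multiply by $e$:
$$e\cdot\mathrm{Arr}+\mathrm{Jam}\ \ge\ (1-5e\delta-\delta)n-O(S)\ \ge\ (1-3\varepsilon/4)n-O(S).$$
For $n\ge CS$ with $C$ large enough, this contradicts boundedness. The bound on accesses follows from Lemma 3.6 with $\lambda=1+k\ln S$. ∎

## 4 Lower Bound

We now give the protocol more power. Packets may use a global clock, and a successful transmission may carry any message. Only a weak guarantee is required.

Let $C\ge1$ be an integer. Call a protocol *$C$-efficient* if the following holds for every $n\ge2$ and every fixed finite set $F$ of steps. When $n$ packets arrive in step 1 and exactly the steps in $F$ are jammed, all packets leave within $C(n+|F|)$ steps with probability at least $1/2$. By Theorem 3.1(a), Doze is $C$-efficient for some constant $C$.

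**Theorem 4.1.** *Consider a $C$-efficient protocol, and let $J\ge(4C)^8$. Inject any number of packets in step 1 and jam the first $J$ steps. Then each packet makes at least*
$$\frac{\ln^2J}{16\ln^2(8C)}$$
*accesses, with probability at least $1-2J^{-1/4}$.*

A packet that has heard only noise cannot tell whether the channel is fully jammed or its samples were unlucky. In a large batch, some packet will be unlucky unless each takes logarithmically many samples on every time scale.

*Proof.* Put $D=4C$. For a packet $u$ injected in step 1, let $A_u$ be the set of steps in which it accesses the channel if every access returns noise. This set depends only on the coins of $u$, so the sets $A_u$ are independent.

**Claim 4.2.** *Consider a batch of $n\ge2$ packets. Let $t\ge n$ and $a=\ln n/(2\ln(2D))$. Then*
$$\sum_u\Pr\big[\,|A_u\cap(t,Dt]|\le a\,\big]\le\sqrt n .$$

*Proof.* Suppose not. Choose a set $F'$ of $t$ steps uniformly at random from $(t,Dt]$. Since $a\le t/2$, any fixed set of at most $a$ steps of this interval lies in $F'$ with probability at least $(2D)^{-a}=n^{-1/2}$. By averaging, some fixed $F'$ satisfies
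$$\sum_u\Pr\big[A_u\cap(t,Dt]\subseteq F'\big]>1 .$$

Jam $[1,t]\cup F'$. By independence, with probability more than $1-1/e$ some packet has $A_u\cap(t,Dt]\subseteq F'$. By induction over the steps, every access of that packet up to step $Dt$ falls in a jammed step, whatever the other packets do. It is therefore still present after step $Dt>C(n+2t)$. This contradicts $C$-efficiency. ∎

The law of $A_u$ depends neither on $u$ nor on the size of the batch. Taking $n=t$ in Claim 4.2 gives
$$\Pr\Big[\,|A_u\cap(t,Dt]|\le\frac{\ln t}{2\ln(2D)}\Big]\le t^{-1/2}.$$
Apply this to all $t=D^j$ with $\sqrt J\le t\le J/D$. There are at least $\frac12\log_DJ-2\ge\frac14\log_DJ$ such values, and their intervals are disjoint. The error probabilities sum to at most $2J^{-1/4}$. Outside these error events, each interval contains at least $\ln J/(4\ln(2D))$ elements of $A_u$. When the first $J$ steps are jammed, all of these accesses take place. ∎

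This completes the proof of Theorem 1.1. We note two extensions.

First, Claim 4.2 does not require the packets to be identical. Suppose that they have distinct names and know $N$. Apply the claim with $n=N$ and $t=N,DN,D^2N,\dots$. For fixed $C$ and $J\ge DN$, the expected number of accesses, averaged over the packets, is still $\Omega(\log N\cdot\log(J/N))$. For $J=N^2$ this is again $\Omega(\log^2(N+J))$.

Second, a reactive adversary can jam the first $J$ steps that contain a sender. This forces $J$ transmissions before any packet leaves. Together with Theorem 4.1, it gives a worst-case total of $\Omega(N\log^2J+J)$ accesses. This matches Theorem 3.1(b) when $J\ge N^{\Omega(1)}$.

## 5 Conclusion

Constant throughput under adversarial arrivals and jamming costs $\Theta(\log^2(N+J))$ channel accesses per packet. Balancing idle steps against successes attains this bound, tolerates reactive jamming, and approaches the rate $1/e$ against non-reactive jamming.

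Our bounds do not match when $J=N^{o(1)}$. In particular, we do not determine the optimal energy without jamming and without control messages. We also do not claim that $1/e$ is the best possible rate. The constants in Doze are exponential in $1/\varepsilon$ and were chosen for the proof, and we have not evaluated the protocol experimentally.
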